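\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\title{A positive product formula for the radially deformed Fourier kernel\\Application to generalized translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The radially deformed Fourier transform $\cF_a$, $a>0$, of Ben Sa\"{\i}d, Kobayashi and {\O}rsted is the unitary operator attached to the oscillator $|x|^{2-a}\Delta-|x|^a$ on $\R^d$. Constales, De Bie and Lian proved in \cite{CDL} that its kernel $B_a$ is bounded by $1$ when $2/a$ is an integer. For $a=1$, Ben Sa\"{\i}d and Deleaval proved in \cite{BD} that the associated translations preserve the positivity of radial functions. We show that, in every dimension $d\geq 4$, the kernel satisfies a product formula $B_a(x,z)B_a(y,z)=\int B_a(w,z)\,d\mu_{x,y}(w)$ with compactly supported probability measures $\mu_{x,y}$ if and only if $2/a$ is an integer. In dimension $3$ we obtain the formula when $2/a$ is an even integer. The measures are built from an explicit Markov chain on $3\times3$ Hermitian matrices. It follows that the generalized translations preserve the positivity of all functions and are contractions of every $L^p$ space, and that Young's inequality holds for the generalized convolution.
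\end{abstract}

\section{Introduction}

Let $d\geq3$ be an integer and let $a>0$. Set
$$\lambda=\frac{d-2}{2},\qquad m=\frac2a,\qquad \gamma=m\lambda .$$
For $x\in\R^d$, put $\rho(x)=\sqrt m\,|x|^{1/m}$ and, if $x\neq0$, $x'=x/|x|$. We write $\sigma$ for the uniform probability measure on a unit sphere, $\cH^d_n$ for the space of real spherical harmonics of degree $n$ on $S^{d-1}$, and $Z_n$ for its reproducing kernel in $L^2(\sigma)$. For $\ell,u\geq0$ let
$$b_\ell(u)=e^{-i\pi\ell/2}\,\Gamma(\gamma+1)\,(u/2)^{-\gamma}J_{\gamma+\ell}(u),$$
where $J$ is the Bessel function, and define
\begin{equation}\label{kernel}
B_a(x,z)=\sum_{n\geq0}b_{mn}\big(\rho(x)\rho(z)\big)\,Z_n(x',z'),\qquad x,z\in\R^d .
\end{equation}
The classical bound
\begin{equation}\label{bound}
|b_\ell(u)|\leq\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+\ell+1)}\,(u/2)^\ell
\end{equation}
shows that the series converges locally uniformly. Thus $B_a$ is continuous, with $B_a(0,z)=1$. For $a=2$ it is the plane wave $e^{-i\langle x,z\rangle}$. In general it is known as the radially deformed, or $(0,a)$-generalized, Fourier kernel. It comes from the following result of Ben Sa\"{\i}d, Kobayashi and {\O}rsted (see also \cite{DB,CDL} for the form (\ref{kernel}) of the kernel).

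\begin{theorem}\label{BKO}\cite{BKO}
There is a constant $c>0$ such that, with $d\kappa(x)=c\,|x|^{a-2}dx$, the operator
$$\cF_af(z)=\int_{\R^d}B_a(x,z)f(x)\,d\kappa(x),\qquad f\in C_c(\R^d),$$
extends to a unitary operator of $L^2(\kappa)$. Up to a scalar of modulus one, it equals $\exp\big(\frac{i\pi}{2a}(|x|^{2-a}\Delta-|x|^a)\big)$.
\end{theorem}

When $a\neq2$, the transform $\cF_a$ does not diagonalize the ordinary translations. One replaces them by the generalized translations
\begin{equation}\label{translation}
\tau_xf=\cF_a^{-1}\big(\overline{B_a(x,\cdot)}\;\cF_af\big).
\end{equation}
This definition gives no information outside $L^2$. A basic problem of the theory is to decide whether $\tau_x$ is bounded on $L^p$ and whether it preserves positivity. Both properties come down to a product formula for $B_a$.

Constales, De Bie and Lian \cite{CDL} proved that $|B_a|\leq1$ when $m$ is an integer, so that $\tau_x$ is then a contraction of $L^2$. Bounds for other parameters are studied in \cite{GIT}. On the line, Boubatra, Negzaoui and Sifi \cite{BNS} obtained a product formula with signed measures for integer $m$, in the presence of a Dunkl weight. For $a=1$, again with a Dunkl weight, Ben Sa\"{\i}d and Deleaval \cite{BD} proved in all dimensions that the translates of a nonnegative \emph{radial} function are nonnegative. This is the analogue of a theorem of R\"osler \cite{R} on the Dunkl transform. The average of (\ref{kernel}) over the rotations fixing an axis is a generalized Bessel function of a dihedral group, with multiplicity $\lambda$ (compare \cite{CDL}). For such functions a positive product formula was conjectured in \cite{R}, and Biane, Bougerol and O'Connell \cite{BBO} proved it for multiplicity one, which corresponds to $d=4$. As far as we know, no product formula for the kernel $B_a$ itself was available for any $d\geq3$ and $m\geq3$. Our main result is the following.

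\begin{theorem}\label{main}
\begin{itemize}
\item[A)] Assume that for all $x,y\in\R^d$ there is a compactly supported real measure $\mu_{x,y}$ such that
\begin{equation}\label{product}
B_a(x,z)\,B_a(y,z)=\int_{\R^d}B_a(w,z)\,d\mu_{x,y}(w)\qquad\mbox{for all }z\in\R^d .
\end{equation}
Then $m=2/a$ is an integer.
\item[B)] Assume that $m$ is an integer, and that it is even if $d=3$. Then for all $x,y\in\R^d$ there is a unique compactly supported measure $\mu_{x,y}$ satisfying (\ref{product}). It is a probability measure, it depends weakly continuously on $(x,y)$, and it is carried by
\begin{equation}\label{shell}
\big\{w:\ |\rho(x)-\rho(y)|\leq\rho(w)\leq\rho(x)+\rho(y)\big\}.
\end{equation}
\end{itemize}
\end{theorem}

When $m$ is an integer, the functions $b_\ell$ are the Funk--Hecke coefficients of the plane waves of $\R^D$, where
$$D=2\gamma+2=m(d-2)+2 .$$
Part B) would be easy if some map $S^{D-1}\to S^{d-1}$ pulled $\cH^d_n$ back into $\cH^D_{mn}$ for every $n$, since one could then push forward the addition of $\R^D$. The Hopf maps do this for $m=2$ and $d=3,5,9$. However, an addition involves only three coplanar directions, and we shall see that it is enough to send such triples to \emph{random} triples of $S^{d-1}$.

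Call a triple $n=(n_1,n_2,n_3)$ of nonnegative integers \emph{admissible} if it satisfies the triangle inequalities and has an even sum. Let $\one$ be the $3\times3$ matrix with all entries equal to $1$. For admissible $n$ there is a unique polynomial $\Psi^d_n$ in the off-diagonal entries of a symmetric $3\times3$ matrix such that $\Psi^d_n(\one)=1$ and such that $\Psi^d_n\big((\langle\xi_j,\xi_k\rangle)_{j,k}\big)$ belongs to $\cH^d_{n_1}\otimes\cH^d_{n_2}\otimes\cH^d_{n_3}$ as a function of three unit vectors (see Lemma \ref{trilinear}). These are the higher spherical polynomials of Ibukiyama and Zagier \cite{IZ} for three vectors. We put $\Psi^d_n=0$ if $n$ is not admissible. The transfer from $S^{D-1}$ to $S^{d-1}$ reads as follows.

\begin{theorem}\label{triples}
Let $m$ and $d$ be as in Theorem \ref{main} B), and let $G$ be the Gram matrix of three coplanar unit vectors. There is a unique probability measure $P_G$ on $(S^{d-1})^3$ such that, for all $n=(n_1,n_2,n_3)$ and all $Y_j\in\cH^d_{n_j}$,
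\begin{equation}\label{transfer}
\int Y_1(\xi_1)Y_2(\xi_2)Y_3(\xi_3)\,dP_G=\Psi^D_{mn}(G)\int_{S^{d-1}}Y_1Y_2Y_3\,d\sigma .
\end{equation}
It depends weakly continuously on $G$.
\end{theorem}

We construct $P_G$ from a Markov chain on Hermitian Gram matrices. The chain alternates $m$ rotations of the phases with $m-1$ resamplings of the imaginary part. We identify its law through a first order differential system which is propagated from one step to the next. This is the mechanism by which the trigonometric Knizhnik--Zamolodchikov equations are compatible with the dynamical difference equations of Tarasov and Varchenko \cite{TV}, here for a minuscule coweight of $\mathfrak{so}(2p)$; we prove directly the identities that we need. Two further facts make it useful for our problem. The difference operator preserves positivity, and after exactly $m$ steps the system yields a scalar equation which depends only on $D$ and $mn$.

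\begin{remark}\label{dim3}
Theorem \ref{main} settles the existence of a positive product formula for all $a>0$ when $d\geq4$. For $d=3$ and odd $m\geq3$ we neither prove nor disprove it: our resampling takes place on the sphere of $\R^{d-1}$ and needs three coordinates. For $d=2$ and integer $m$ the formula is elementary. Indeed the series (\ref{kernel}) then sums to $\frac1m\sum_{j=1}^m\exp\big(-i\rho(x)\rho(z)\cos\frac{\varphi+2\pi j}{m}\big)$, where $\varphi$ is the angle between $x$ and $z$ (compare \cite{DB}), and this is an average of plane waves over a cyclic group of rotations.
\end{remark}

From Theorem \ref{main} we deduce in Theorem \ref{Lp} that the operators (\ref{translation}) preserve positivity and are contractions of $L^p(\kappa)$ for all $1\leq p\leq\infty$, with no symmetry assumption on the functions.

Theorem \ref{triples} is established in Section \ref{sec2} and Theorem \ref{main} in Section \ref{sec3}. Translations and convolutions are treated in Section \ref{sec4}.

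\section{Random triples on the sphere}\label{sec2}

Throughout this section $m$ is a positive integer. Subsection \ref{sub1} collects the properties of the polynomials $\Psi^d_n$. In Subsection \ref{sub2} we define the two transitions of the chain as operators on polynomials, and we prove that they are positive (Proposition \ref{positive}). In Subsection \ref{sub3} we derive a differential equation for the expectation of $\Psi^d_n$ when $d$ is even (Proposition \ref{equation}), and we use it to compute this expectation in all dimensions (Proposition \ref{identity}). Subsection \ref{sub4} combines these results.

\subsection{Invariant trilinear forms}\label{sub1}

The next lemma is classical. We identify a spherical harmonic with its homogeneous harmonic extension.

\begin{lemma}\label{trilinear}
Let $d\geq3$.
\begin{itemize}
\item[(i)] The space of $O(d)$-invariant elements of $\cH^d_{n_1}\otimes\cH^d_{n_2}\otimes\cH^d_{n_3}$ is zero if $n$ is not admissible. If $n$ is admissible, $\Psi^d_n$ is well defined and spans this space, and $\int Y_1Y_2Y_3\,d\sigma\neq0$ for some $Y_j\in\cH^d_{n_j}$.
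\item[(ii)] If the unit vectors $\xi_1,\xi_2,\xi_3$ have Gram matrix $G$ and $Y_j\in\cH^d_{n_j}$, then
$$\int_{O(d)}Y_1(g\xi_1)Y_2(g\xi_2)Y_3(g\xi_3)\,dg=\Psi^d_n(G)\int Y_1Y_2Y_3\,d\sigma .$$
In particular $\int Y_1Y_2Y_3\,d\sigma=0$ if $n$ is not admissible.
\item[(iii)] For fixed $n$, the coefficients of $\Psi^d_n$ are rational functions of $d$, with no pole at the integers $d\geq3$.
\end{itemize}
\end{lemma}

\begin{proof}
By the first fundamental theorem of invariant theory \cite{W}, an $O(d)$-invariant polynomial in $x_1,x_2,x_3\in\R^d$ is a combination of monomials in the $\langle x_j,x_k\rangle$. On homogeneous polynomials of degree $N$ in one vector, the harmonic projection is
$$\sum_{0\leq l\leq N/2}\frac{|x|^{2l}\Delta^l}{4^l\,l!\,(2-N-d/2)_l}.$$
It commutes with $O(d)$ and kills the multiples of $|x|^2$. Apply it in each variable. The only monomial of multidegree $n$ without a factor $|x_j|^2$ is
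$$\langle x_1,x_2\rangle^{\frac{n_1+n_2-n_3}{2}}\langle x_1,x_3\rangle^{\frac{n_1+n_3-n_2}{2}}\langle x_2,x_3\rangle^{\frac{n_2+n_3-n_1}{2}},$$
and it exists only if $n$ is admissible. In that case its projection $\widetilde\Psi$ spans the invariants. The Laplacians act on polynomials in the inner products with coefficients polynomial in $d$. Hence the coefficients of $\widetilde\Psi$ are rational in $d$, with no pole for $d>0$.

For admissible $n$, the invariant $\int\prod_jZ_{n_j}(\xi_j,\zeta)\,d\sigma(\zeta)$ is positive when $\xi_1=\xi_2=\xi_3$, by Dougall's formula for the integral of three Gegenbauer polynomials \cite[Section 6.8]{AAR}. This gives the last assertion of (i), and it shows that $\widetilde\Psi$ does not vanish at $\one$. We normalize $\widetilde\Psi$ to obtain $\Psi^d_n$. It is unique as a polynomial, because the three inner products of three unit vectors fill a set with nonempty interior. This proves (i) and (iii).

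The left hand side of (ii) is an invariant element of the tensor product, hence a multiple of $\Psi^d_n$. The multiple is found by taking $\xi_1=\xi_2=\xi_3$.
\end{proof}

\subsection{A Markov chain on Hermitian Gram matrices}\label{sub2}

Let $\cE$ be the compact set of positive semidefinite Hermitian $3\times3$ matrices $H$ with unit diagonal. Write $H_{jk}=g_{jk}+i\omega_{jk}$, with $(g_{jk})$ real symmetric and $(\omega_{jk})$ real skew-symmetric. Let $\cP$ be the algebra of complex polynomials in the six variables $g_{jk},\omega_{jk}$, $j<k$. We regard $\Psi^d_n$ as an element of $\cP$ which depends only on the $g_{jk}$.

For $t\in\R^3$ and $f\in\cP$, define
$$(T_tf)(H)=f\Big(\big(e^{i(t_j-t_k)}H_{jk}\big)_{j,k}\Big).$$
With $\partial_{jk}=\partial/\partial\omega_{jk}$, define also
\begin{equation}\label{defC}
C=2\lambda\sum_{j<k}\omega_{jk}\partial_{jk}-\sum_{j<k}\sum_{l<q}\big(g_{jl}g_{kq}-g_{jq}g_{kl}-\omega_{jk}\omega_{lq}\big)\partial_{jk}\partial_{lq}.
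\end{equation}
If $f$ is homogeneous of degree $r$ in $\omega$, then $Cf-c_rf$ has lower degree in $\omega$, where
$$c_r=r(r+2\lambda-1).$$
Since $c_{r+1}-c_r=2(r+\lambda)>0$, we have $\cP=\bigoplus_{r\geq0}\cP_r$ with $\cP_r=\ker(C-c_r)$. The polynomials of degree at most $N$ in $\omega$ form the subspace $\bigoplus_{r\leq N}\cP_r$. For $s>0$, let $R_s$ be the operator which acts on $\cP_r$ as multiplication by
\begin{equation}\label{theta}
\theta_r(s)=\prod_{l=0}^{r-1}\frac{s-l}{s+2\lambda+l}.
\end{equation}
Finally, set
\begin{equation}\label{chain}
\Lambda_t(f)=\big(T_t\,R_{\frac{m-1}{m}}\,T_t\cdots T_t\,R_{\frac2m}\,T_t\,R_{\frac1m}\,T_t\,f\big)(\one),
\end{equation}
where $T_t$ occurs $m$ times. The operators $T_t$ and $R_s$ fix the constants and preserve real polynomials.

\begin{remark}\label{rational}
On $\bigoplus_{r\leq N}\cP_r$, the projection onto $\cP_r$ is $\prod_{r'\leq N,\,r'\neq r}\frac{C-c_{r'}}{c_r-c_{r'}}$. Therefore, for fixed $f$, $t$ and $m$, the number $\Lambda_t(f)$ is a rational function of $\lambda$ with no pole for $\lambda>0$.
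\end{remark}

Put $\cE_d=\cE$ for $d\geq5$, and $\cE_4=\{H\in\cE:\det H=0\}$. In both cases $\one\in\cE_d$.

\begin{proposition}\label{positive}
Let $d\geq4$. If $f\in\cP$ is nonnegative on $\cE_d$, then so are $T_tf$ and $R_sf$.
\end{proposition}

\begin{proof}
The claim for $T_t$ holds because $\cE_d$ is invariant under conjugation by diagonal unitary matrices.

Let $u_1,u_2,u_3$ be unit vectors of $\R^3\subset\R^{d-1}$. For $\eta\in S^{d-2}$ put
\begin{equation}\label{param}
H(\eta)_{jk}=\langle u_j,u_k\rangle+i\,\langle\eta,u_j\times u_k\rangle .
\end{equation}
We claim that the matrices (\ref{param}) are exactly the elements of $\cE_d$. Let $U$ be the $3\times3$ matrix with columns $u_j$, let $\eta_0$ be the projection of $\eta$ on $\R^3$, and let $W$ be the matrix of the skew form $(u,u')\mapsto\langle\eta_0,u\times u'\rangle$. Then $H(\eta)=U^T(I+iW)U$, and $iW$ has eigenvalues $0,\pm|\eta_0|$. So $H(\eta)\in\cE$ and
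$$\det H(\eta)=(\det U)^2(1-|\eta_0|^2),$$
which vanishes if $d=4$.

Conversely, every positive definite $H\in\cE$ has the form $U^T(I+iW)U$ with $U=(\mathrm{Re}\,H)^{1/2}$ and $|\eta_0|<1$. By compactness, every $H\in\cE$ has this form with $|\eta_0|\leq1$. If $d\geq5$, then $\eta_0$ is the projection of a point of $S^{d-2}$. If $d=4$ and $\det H=0$, then either $|\eta_0|=1$ or the $u_j$ lie in a plane. In the second case we may add to $\eta_0$ a vector of this plane so as to get a unit vector, and this does not change (\ref{param}). The claim follows.

Now fix $u_1,u_2,u_3$, and put $\tilde f(\eta)=f(H(\eta))$. Let $\Delta_S$ be the Laplace--Beltrami operator of $S^{d-2}$. We have $-\Delta_S\langle\eta,e\rangle=2\lambda\langle\eta,e\rangle$, and the spherical gradients of $\langle\eta,e\rangle$ and $\langle\eta,e'\rangle$ have inner product $\langle e,e'\rangle-\langle\eta,e\rangle\langle\eta,e'\rangle$. Since $\langle u_j\times u_k,u_l\times u_q\rangle=g_{jl}g_{kq}-g_{jq}g_{kl}$, the chain rule gives
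$$\widetilde{Cf}=-\Delta_S\tilde f .$$
As $c_r=r(r+d-3)$, the function $\tilde f$ is a spherical harmonic of degree $r$ whenever $f\in\cP_r$.

By the formulas of Funk--Hecke and Rodrigues, the kernel $(1+\langle\eta,\eta'\rangle)^s$ acts on these harmonics, up to a positive factor independent of $r$, by the scalar
$$\frac{(-1)^r}{2^r(\lambda)_r}\int_{-1}^1(1+u)^s\,\frac{d^r}{du^r}(1-u^2)^{r+\lambda-1}\,du .$$
After $r$ integrations by parts this becomes
$$\frac{s(s-1)\cdots(s-r+1)}{2^r(\lambda)_r}\int_{-1}^1(1+u)^{s+\lambda-1}(1-u)^{r+\lambda-1}\,du ,$$
which is $\theta_r(s)$ times its value for $r=0$. Hence, for every $f\in\cP$,
\begin{equation}\label{resample}
(R_sf)(H(\eta))=\frac{\int f(H(\eta'))\,(1+\langle\eta,\eta'\rangle)^s\,d\sigma(\eta')}{\int(1+\langle\eta,\eta'\rangle)^s\,d\sigma(\eta')},
\end{equation}
and this is nonnegative if $f\geq0$ on $\cE_d$.
\end{proof}

\subsection{The expectation of $\Psi^d_n$}\label{sub3}

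Fix an admissible triple $n$, and define polynomials depending on $t\in\R^3$ by
$$v_1=T_t\Psi^d_n,\qquad v_{\nu+1}=T_tR_{\nu/m}\,v_\nu\quad(1\leq\nu<m).$$
We want to compute the trigonometric polynomial
$$\psi(t)=v_m(\one)=\Lambda_t(\Psi^d_n).$$
It is real, it depends only on the differences $t_j-t_k$, and $\psi(0)=1$.

\subsubsection{A first order system in even dimension}\label{even}

In this part and the next one, we assume that $d=2p$ with $p\geq3$, so that $\lambda=p-1$. We identify $\R^d$ with $\C^p$, and write $\partial_\alpha,\bar\partial_\alpha$ for the derivatives in $x_\alpha,\bar x_\alpha$. The vector fields
$$E_{\alpha\beta}=x_\alpha\bar\partial_\beta-x_\beta\bar\partial_\alpha,\qquad F_{\alpha\beta}=\bar x_\beta\partial_\alpha-\bar x_\alpha\partial_\beta\qquad(\alpha<\beta),$$
$$K_{\alpha\beta}=x_\alpha\partial_\beta-\bar x_\beta\bar\partial_\alpha\qquad(1\leq\alpha,\beta\leq p)$$
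form a basis of the complexified Lie algebra of $SO(d)$, and the $K_{\alpha\beta}$ span that of $U(p)$. Put $h=\sum_\alpha K_{\alpha\alpha}$. From now on the indices $\alpha,\beta$ of $E$ and $F$ are omitted, and a sum without indices runs over $\alpha<\beta$. We have
\begin{equation}\label{brackets}
[h,E]=2E,\qquad[h,F]=-2F,\qquad\sum[E,F]=\lambda h .
\end{equation}
With $N=\sum_\alpha x_\alpha\partial_\alpha$ and $\bar N=\sum_\alpha\bar x_\alpha\bar\partial_\alpha$, we have $h=N-\bar N$, and expanding the products gives
$$\sum EF=N(\bar N+\lambda)-\tfrac14|x|^2\Delta,\qquad\sum FE=\bar N(N+\lambda)-\tfrac14|x|^2\Delta .$$
Consequently
\begin{equation}\label{onevector}
h^2+2\sum(EF+FE)=\ell(\ell+2\lambda)\qquad\mbox{on }\cH^d_\ell .
\end{equation}

Let $V$ be the complexification of $\cH^d_{n_1}\otimes\cH^d_{n_2}\otimes\cH^d_{n_3}$, with the inner product of $L^2(\sigma^{\otimes3})$. If $X$ is one of the above vector fields, $X^{(j)}$ denotes its action on the $j$-th variable. For $w\in\C^3$ we put $X[w]=\sum_jw_jX^{(j)}$, and we write simply $X$ for the diagonal action $X^{(1)}+X^{(2)}+X^{(3)}$. The operators $h^{(j)}$ are self-adjoint, and $F$ is the adjoint of $E$.

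Let $V_0$ be the space of $U(p)$-invariant elements of $V$. It is preserved by $h[w]$ and by $\sum E[w]F[w']$, which commute with $U(p)$. By the first fundamental theorem for $U(p)$, an element of $V_0$ coincides on $(S^{d-1})^3$ with a polynomial in $H_{jk}=\sum_\alpha x_{j\alpha}\bar x_{k\alpha}$. This polynomial is unique, since all of $\cE$ is reached when $p\geq3$. In this way $\Psi^d_n\in V_0\subset\cP$.

\begin{lemma}\label{casimir}
On $V_0$ we have $T_t=\exp(ih[t])$ and $C=\sum EF$. In particular $T_t$, $C$ and $R_s$ preserve $V_0$, and $C$ is self-adjoint on $V_0$.
\end{lemma}

\begin{proof}
The operator $\exp(ih[t])$ is the substitution $x_j\mapsto e^{it_j}x_j$, which gives the first identity. For the second one, we compute
$$Eg_{jk}=Fg_{jk}=0,\qquad E\omega_{jk}=i\,(x_j\wedge x_k)_{\alpha\beta},\qquad F\omega_{jk}=i\,\overline{(x_j\wedge x_k)}_{\alpha\beta},$$
where $(x_j\wedge x_k)_{\alpha\beta}=x_{j\alpha}x_{k\beta}-x_{j\beta}x_{k\alpha}$. It follows that
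$$\sum EF\omega_{jk}=2\lambda\,\omega_{jk},\qquad\sum(E\omega_{jk})(F\omega_{lq})=-(H_{jl}H_{kq}-H_{jq}H_{kl}).$$
Exchanging $(j,k)$ and $(l,q)$ conjugates the last expression, so only its real part contributes to the second order term of $\sum EF$. Now $\omega_{jk}\omega_{lq}-\omega_{jl}\omega_{kq}+\omega_{jq}\omega_{kl}$ is alternating in four indices taken from $\{1,2,3\}$, so it vanishes. Therefore
$$\mathrm{Re}\,(H_{jl}H_{kq}-H_{jq}H_{kl})=g_{jl}g_{kq}-g_{jq}g_{kl}-\omega_{jk}\omega_{lq},$$
and we recover (\ref{defC}). Finally, $R_s$ is a polynomial in $C$ on the finite dimensional space $V_0$.
\end{proof}

For $w\in\C^3$, consider the following operators on $V_0$:
$$M=h[w],\qquad A=\sum E[w]F,\qquad A'=\sum EF[w].$$

\begin{lemma}\label{intertwine}
For all $s>0$, we have $R_s\,(sM+2A')=(sM+2A)\,R_s$ on $V_0$.
\end{lemma}

\begin{proof}
The tensor $\sum_{\alpha,\beta}K_{\alpha\beta}\otimes K_{\beta\alpha}+\sum(E\otimes F+F\otimes E)$ is $SO(d)$-invariant, because it is formed from dual bases for half the trace form of the defining representation. Hence the operator
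$$Q_w=\sum_{\alpha,\beta}K_{\alpha\beta}[w]K_{\beta\alpha}+\sum\big(E[w]F+F[w]E\big)$$
commutes with the diagonal action on $V$, and thus with $Q_{(1,1,1)}$. The $K_{\beta\alpha}$ vanish on $V_0$. So, by (\ref{brackets}), we have on $V_0$
$$Q_w=A+A'-\lambda M,\qquad Q_{(1,1,1)}=2C,\qquad[C,M]=2(A'-A).$$
It follows that $Q_w$ commutes with $R_s$, and that
\begin{eqnarray*}
sM+2A'&=&Q_w+(s+\lambda)M+\tfrac12[C,M],\\
sM+2A&=&Q_w+(s+\lambda)M-\tfrac12[C,M].
\end{eqnarray*}
Decompose $V_0$ into the orthogonal eigenspaces $V_0\cap\cP_r$ of $C$. Each $h^{(j)}$ is a derivation which sends the variables $g_{kl},\omega_{kl}$ to linear forms in them. It therefore raises the degree in $\omega$, and hence the index $r$, by at most one. Being self-adjoint, it also lowers $r$ by at most one. Thus it remains to check that, for $|r'-r|\leq1$,
$$\theta_{r'}(s)\Big(s+\lambda+\frac{c_{r'}-c_r}{2}\Big)=\Big(s+\lambda-\frac{c_{r'}-c_r}{2}\Big)\theta_r(s).$$
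This relation is symmetric in $r$ and $r'$, and trivial for $r'=r$. For $r'=r+1$ it reads $\theta_{r+1}(s)(s+2\lambda+r)=(s-r)\theta_r(s)$, which holds by (\ref{theta}).
\end{proof}

From now on we take
$$w_j=e^{-2it_j},\qquad\delta_j=-i\frac{\partial}{\partial t_j},\qquad\cL=\sum_{j=1}^3w_j\delta_j .$$

\begin{lemma}\label{system}
For $1\leq\nu\leq m$, we have $\cL v_\nu=(\nu M+2mA')\,v_\nu$.
\end{lemma}

\begin{proof}
By (\ref{brackets}), $T_tE^{(j)}T_t^{-1}=w_j^{-1}E^{(j)}$ and $T_tF^{(j)}T_t^{-1}=w_jF^{(j)}$. Hence $T_tA=A'T_t$. Moreover $T_t$ commutes with $M$, and $\cL(T_tu)=MT_tu+T_t\cL u$ for any smooth function $u$ of $t$ with values in $V_0$. Therefore
\begin{equation}\label{step}
\cL u=(\nu M+2mA)u\quad\Longrightarrow\quad\cL(T_tu)=\big((\nu+1)M+2mA'\big)T_tu .
\end{equation}
The constant function $u=\Psi^d_n$ satisfies the hypothesis of (\ref{step}) with $\nu=0$, because $F\Psi^d_n=0$. This proves the lemma for $v_1$. If it holds for $v_\nu$, then $u=R_{\nu/m}v_\nu$ satisfies the hypothesis of (\ref{step}), by Lemma \ref{intertwine} with $s=\nu/m$. So it holds for $v_{\nu+1}$.
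\end{proof}

\subsubsection{A scalar equation in even dimension}

\begin{proposition}\label{equation}
Let $d\geq6$ be even, and put $\ell_j=mn_j$. Then
\begin{equation}\label{pde}
\sum_{j,k}w_jw_k\,\delta_j\delta_k\psi-2\gamma\sum_jw_j^2\,\delta_j\psi=\Big(\sum_j\ell_j(\ell_j+2\gamma)\prod_{k\neq j}(w_j-w_k)\Big)\psi .
\end{equation}
\end{proposition}

\begin{proof}
For $f\in V$ put $\langle f\rangle=\int f(\xi,\xi,\xi)\,d\sigma(\xi)$. This functional is rotation invariant, so that
\begin{equation}\label{kill}
\langle Ef\rangle=\langle Ff\rangle=\langle hf\rangle=0\qquad\mbox{for all }f\in V.
\end{equation}
For $f\in V_0$ we have $\langle f\rangle=f(\one)$. Write $v=v_m$. Then $\psi=\langle v\rangle$, and $\cL v=m(M+2A')v$ by Lemma \ref{system}. By (\ref{kill}), $\langle A'v\rangle=0$, and therefore
\begin{equation}\label{first}
\cL\psi=m\langle Mv\rangle .
\end{equation}

We first refine (\ref{first}). The numbers $\varepsilon_j=\delta_j\psi-m\langle h^{(j)}v\rangle$ are purely imaginary, because $v$ is real valued and $ih^{(j)}$ is a real vector field. By (\ref{first}), $\sum_jw_j\varepsilon_j=0$, and conjugation gives $\sum_jw_j^{-1}\varepsilon_j=0$. Also $\sum_j\varepsilon_j=0$, by (\ref{kill}) and since $\psi$ depends only on differences. When the $w_j$ are distinct, these three relations force $\varepsilon_1=\varepsilon_2=\varepsilon_3=0$. By continuity, for all $t$,
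\begin{equation}\label{each}
\delta_j\psi=m\langle h^{(j)}v\rangle,\qquad j=1,2,3.
\end{equation}

Next we apply $\cL$ to (\ref{first}). Write $w^2=(w_1^2,w_2^2,w_3^2)$. Since $\cL w_j=-2w_j^2$,
$$\sum_{j,k}w_jw_k\delta_j\delta_k\psi-2\sum_jw_j^2\delta_j\psi=-2m\langle h[w^2]v\rangle+m^2\langle(M^2+2MA')v\rangle .$$
The terms containing $w^2$ cancel, by (\ref{each}). As $[M,E]=2E[w]$, relation (\ref{kill}) gives $\langle MA'v\rangle=2\sum\langle E[w]F[w]v\rangle$. By (\ref{brackets}),
$$M^2+4\sum E[w]F[w]=2\lambda\,h[w^2]+\sum_{j,k}w_jw_kS_{jk},$$
where
$$S_{jk}=h^{(j)}h^{(k)}+2\sum\big(E^{(j)}F^{(k)}+F^{(j)}E^{(k)}\big).$$
Using (\ref{each}) once more, we get
\begin{equation}\label{almost}
\sum_{j,k}w_jw_k\delta_j\delta_k\psi-2\gamma\sum_jw_j^2\delta_j\psi=m^2\sum_{j,k}w_jw_k\,s_{jk},\qquad s_{jk}=\langle S_{jk}v\rangle .
\end{equation}
The matrix $(s_{jk})$ is symmetric, and $\sum_js_{jk}=0$ for each $k$ by (\ref{kill}). A $3\times3$ matrix with these two properties is determined by its diagonal: $2s_{12}=s_{33}-s_{11}-s_{22}$, and similarly for the other entries. Hence
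$$\sum_{j,k}w_jw_ks_{jk}=\sum_js_{jj}\prod_{k\neq j}(w_j-w_k).$$
Finally, (\ref{onevector}) gives $m^2s_{jj}=m^2n_j(n_j+2\lambda)\psi=\ell_j(\ell_j+2\gamma)\psi$, so that (\ref{almost}) is (\ref{pde}).
\end{proof}

\subsubsection{Arbitrary dimension}

Let $G(t)=(\cos(t_j-t_k))_{j,k}$. The matrices $G(t)$ are exactly the Gram matrices of triples of coplanar unit vectors.

\begin{proposition}\label{identity}
For every integer $d\geq3$, every admissible $n$ and every $t\in\R^3$,
$$\Lambda_t(\Psi^d_n)=\Psi^D_{mn}(G(t)).$$
\end{proposition}

\begin{proof}
Assume first that $d\geq6$ is even. Then $D\geq6$ is even too, and $mn$ is admissible. If we replace $(d,m,n)$ by $(D,1,mn)$, the numbers $\gamma$ and $\ell_j$ do not change, while $\psi(t)$ becomes $(T_t\Psi^D_{mn})(\one)=\Psi^D_{mn}(G(t))$. By Proposition \ref{equation}, the difference
$$\phi(t)=\Lambda_t(\Psi^d_n)-\Psi^D_{mn}(G(t))$$
is therefore an analytic solution of (\ref{pde}), and $\phi(0)=0$.

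Suppose that $\phi\neq0$, and let $\phi_r$, of degree $r\geq1$, be the first nonzero homogeneous term of its Taylor series at $0$. Since $\sum_j\delta_j\phi=0$, the left hand side of (\ref{pde}) equals
$$\sum_{j,k}(w_j-1)(w_k-1)\delta_j\delta_k\phi-2\gamma\sum_j(w_j^2-1)\delta_j\phi .$$
As $w_j-1=-2it_j+O(t_j^2)$, its term of degree $r$ is $\big(4r(r-1)+8\gamma r\big)\phi_r$, which is not zero. But the right hand side of (\ref{pde}) is $O(|t|^{r+2})$. This contradiction shows that $\phi=0$.

Now fix $m$, $n$ and $t$. By Lemma \ref{trilinear} (iii) and Remark \ref{rational}, both sides of the identity are rational functions of $d$ with no pole at the integers $d\geq3$. They agree at infinitely many values of $d$, hence at all these integers.
\end{proof}

\subsection{Proof of Theorem \ref{triples}}\label{sub4}

The products $Y_1\otimes Y_2\otimes Y_3$ span a dense subspace of $C((S^{d-1})^3)$, and the right hand side of (\ref{transfer}) is continuous in $G$. So uniqueness and weak continuity are clear, and we only have to prove existence. Choose $t$ with $G=G(t)$.

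Let $d\geq4$. By Proposition \ref{positive}, $\Lambda_t(f)\geq0$ whenever $f\geq0$ on $\cE_d$, and $\Lambda_t(1)=1$. By the theorems of Stone--Weierstrass and Riesz, $\Lambda_t$ is the integral with respect to a probability measure on $\cE_d$. Draw $H$ from this measure, and consider the columns of $(\mathrm{Re}\,H)^{1/2}$ as unit vectors of $\R^3\subset\R^d$. Let $P_G$ be the law of their images under an independent Haar distributed element of $O(d)$. By Lemma \ref{trilinear} (ii), the left hand side of (\ref{transfer}) equals $\Lambda_t(\Psi^d_n)\int Y_1Y_2Y_3\,d\sigma$. If $n$ is admissible, Proposition \ref{identity} gives (\ref{transfer}). Otherwise both sides vanish.

Let now $d=3$ and let $m$ be even. The Hopf map
$$\pi(z_1,z_2)=\big(|z_1|^2-|z_2|^2,\,2z_1\bar z_2\big)$$
from $\C^2$ to $\R^3$ is quadratic, sends $S^3$ to $S^2$, and satisfies $\Delta(f\circ\pi)=4|z|^2(\Delta f)\circ\pi$. So $Y\circ\pi\in\cH^4_{2\ell}$ for every $Y\in\cH^3_\ell$, and in particular $\pi$ maps $\sigma$ to $\sigma$. Apply the case already proved with dimension $4$ and with $m/2$ in place of $m$; the number $D=m+2$ is unchanged. The image of the resulting measure under $\pi\times\pi\times\pi$ satisfies (\ref{transfer}), since $(m/2)(2n)=mn$. \hfill$\Box$

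\section{The product formula}\label{sec3}

\subsection{Preliminary results}

In this subsection $m$ is a positive integer. Fix $\rho_1,\rho_2>0$. Let $X_1,X_2$ be independent and uniformly distributed on the spheres of radii $\rho_1,\rho_2$ of $\R^D$, and put $X_3=X_1+X_2$. Almost surely $X_3\neq0$. The unit vectors $X_1',X_2',X_3'$ are coplanar, and we denote their Gram matrix by $G_X$.

\begin{lemma}\label{euclid}
For every admissible triple $\ell$ and every $s\geq0$,
$$\EE\big[b_{\ell_3}(s|X_3|)\,\Psi^D_\ell(G_X)\big]=b_{\ell_1}(s\rho_1)\,b_{\ell_2}(s\rho_2).$$
\end{lemma}

\begin{proof}
Since $\gamma=D/2-1$, the Funk--Hecke formula gives
$$\int_{S^{D-1}}e^{-iu\langle\xi,\zeta\rangle}Y(\zeta)\,d\sigma(\zeta)=b_k(u)Y(\xi),\qquad Y\in\cH^D_k,\ \xi\in S^{D-1}.$$
By Lemma \ref{trilinear} (i), we can choose $Y_j\in\cH^D_{\ell_j}$ with $I=\int Y_1Y_2Y_3\,d\sigma\neq0$. Consider
$$\EE\int e^{-is\langle X_1+X_2,\zeta\rangle}\,Y_1(X_1')Y_2(X_2')Y_3(\zeta)\,d\sigma(\zeta).$$
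If we take the expectation first, we find $b_{\ell_1}(s\rho_1)b_{\ell_2}(s\rho_2)\,I$. If we integrate in $\zeta$ first, we find $\EE\big[b_{\ell_3}(s|X_3|)\prod_jY_j(X_j')\big]$. The law of $(X_1,X_2,X_3)$ is $O(D)$-invariant, so by Lemma \ref{trilinear} (ii) the latter equals $\EE[b_{\ell_3}(s|X_3|)\Psi^D_\ell(G_X)]\,I$.
\end{proof}

\begin{lemma}\label{unique}
Let $\mu$ be a compactly supported complex measure on $\R^d$. If $\int B_a(w,z)\,d\mu(w)=0$ for all $z$, then $\mu=0$.
\end{lemma}

\begin{proof}
Integrate against $Y(z')$, $Y\in\cH^d_n$, over the sphere $\rho(z)=s$. This gives $\int b_{mn}(s\rho(w))Y(w')\,d\mu(w)=0$. Expanding in powers of $s$, we see that $\mu$ annihilates $\rho(w)^{mn+2j}Y(w')$ for all $j\geq0$. For $j=mk$, this function is a nonzero multiple of $|w|^{2k}Y(w)$. The functions $|w|^{2k}Y(w)$ span all polynomials, so $\mu=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

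A) Take $y=x$ with $\rho(x)=1$, and average (\ref{product}) over the sphere $\rho(z)=s$. We obtain
$$\sum_{n\geq0}(\dim\cH^d_n)\,b_{mn}(s)^2=\int b_0(s\rho(w))\,d\mu_{x,x}(w).$$
The right hand side and the term $n=0$ are real. As $s\to0$, the terms $n\geq2$ add up to $O(s^{4m})$ by (\ref{bound}), while the term $n=1$ is equivalent to a positive multiple of $e^{-i\pi m}s^{2m}$. Hence $\sin(\pi m)=0$.

\medskip

B) Uniqueness is given by Lemma \ref{unique}. For $x=0$ or $y=0$ we take $\mu_{0,y}=\delta_y$ and $\mu_{x,0}=\delta_x$.

Write $[\rho,\xi]$ for the point $x\in\R^d$ with $\rho(x)=\rho$ and $x'=\xi$. Fix $\rho_1,\rho_2>0$, and let $X_1,X_2,X_3$ be as above. Given these vectors, draw $(\xi_1,\xi_2,\xi_3)$ from the measure $P_{G_X}$ of Theorem \ref{triples}, and put
$$w=[\,|X_3|,\xi_3\,].$$
Let $Y_1\in\cH^d_{n_1}$, $Y_2\in\cH^d_{n_2}$, $z\neq0$ and $s=\rho(z)$. By (\ref{kernel}) and (\ref{transfer}),
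\begin{eqnarray*}
&&\EE\big[Y_1(\xi_1)Y_2(\xi_2)B_a(w,z)\big]\\
&&\qquad=\sum_{n_3\geq0}\EE\big[b_{mn_3}(s|X_3|)\,\Psi^D_{mn}(G_X)\big]\int Y_1Y_2\,Z_{n_3}(\cdot,z')\,d\sigma .
\end{eqnarray*}
The last integral vanishes unless $n=(n_1,n_2,n_3)$ is admissible. In that case $mn$ is admissible as well, and by Lemma \ref{euclid} the expectation in the sum equals $b_{mn_1}(s\rho_1)b_{mn_2}(s\rho_2)$, which does not depend on $n_3$. The integrals are the harmonic components of $Y_1Y_2$ evaluated at $z'$, so they add up to $Y_1(z')Y_2(z')$. Therefore
\begin{eqnarray*}
\EE\big[Y_1(\xi_1)Y_2(\xi_2)B_a(w,z)\big]&=&b_{mn_1}(s\rho_1)Y_1(z')\;b_{mn_2}(s\rho_2)Y_2(z')\\
&=&\prod_{j=1}^2\int Y_j(\xi)\,B_a([\rho_j,\xi],z)\,d\sigma(\xi).
\end{eqnarray*}
Letting $z\to0$, we see that $(\xi_1,\xi_2)$ has law $\sigma\otimes\sigma$. The identity then says that, for each $z$,
$$\EE\big[B_a(w,z)\mid\xi_1,\xi_2\big]=B_a([\rho_1,\xi_1],z)\,B_a([\rho_2,\xi_2],z)\qquad\mbox{almost surely.}$$
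Use this for a countable dense set of $z$, and then the continuity in $z$. We find that, for $\sigma\otimes\sigma$-almost every $(\xi_1,\xi_2)$, the conditional law of $w$ satisfies (\ref{product}) with $x=[\rho_1,\xi_1]$ and $y=[\rho_2,\xi_2]$. It is a probability measure, and it is carried by (\ref{shell}) since $\rho(w)=|X_1+X_2|$.

Finally, suppose that $(x_k,y_k)\to(x,y)$, and that each pair $(x_k,y_k)$ has a probability measure satisfying (\ref{product}) and carried by (\ref{shell}). These measures live in a fixed compact set. By the continuity of $B_a$, each of their weak limit points has the same properties for $(x,y)$. This gives the existence of $\mu_{x,y}$ for all pairs and, together with uniqueness, its weak continuity. \hfill$\Box$

\section{Application to generalized translations}\label{sec4}

In this section, $m$ and $d$ are as in Theorem \ref{main} B). We define
\begin{equation}\label{tau}
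\tau_xf(y)=\int f\,d\mu_{x,y},
\end{equation}
and we shall check that this agrees with (\ref{translation}). By uniqueness, $\tau_xf(y)=\tau_yf(x)$. In the coordinates $[\rho,\xi]$, the measure $\kappa$ is proportional to $\rho^{D-1}d\rho\,d\sigma(\xi)$. So there is $c'>0$ such that $\int g(\rho(y))\,d\kappa(y)=c'\int_{\R^D}g(|X|)\,dX$ for all $g\geq0$.

\subsection{Invariance of the measure $\kappa$}

\begin{lemma}\label{haar}
For all $x\in\R^d$ and $f\in C_c(\R^d)$, we have $\int\tau_xf\,d\kappa=\int f\,d\kappa$.
\end{lemma}

\begin{proof}
The case $x=0$ is trivial, so fix $\rho(x)=\rho_1>0$. By (\ref{shell}), both sides are continuous under uniform convergence of functions $f$ supported in a fixed ball. We may thus assume that $f([\rho,\xi])=g(\rho)Y_3(\xi)$, where $Y_3\in\cH^d_{n_3}$, $g\in C_c([0,\infty))$, and $g(0)=0$ if $n_3>0$. The function
$$\Phi(\xi_1)=\int\tau_{[\rho_1,\xi_1]}f\,d\kappa$$
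is continuous on $S^{d-1}$. Let $Y_1\in\cH^d_{n_1}$. We use the construction of Subsection \ref{proofmain} and (\ref{transfer}) with $Y_2=1$, and we integrate over $\rho_2$. This gives
$$\int Y_1\Phi\,d\sigma=c'\Big(\int Y_1Y_3\,d\sigma\Big)\,\EE\int_{\R^D}g(|X_1+X_2|)\,\Psi^D_{(mn_1,0,mn_3)}(G_X)\,dX_2 ,$$
where the expectation is over $X_1$. This vanishes unless $n_1=n_3$. In that case $\Psi^D_{(mn_3,0,mn_3)}(G_X)$ depends only on $X_1'$ and $X_3'$, and it is a spherical harmonic of degree $mn_3$ in $X_3'$. Take $X_3=X_1+X_2$ as the variable of integration. The result is $0$ if $n_3>0$, and it is $\int Y_1\,d\sigma\int f\,d\kappa$ if $n_1=n_3=0$. Hence $\Phi$ has the same harmonic expansion as the constant $\int f\,d\kappa$.
\end{proof}

\subsection{$L^p$ bounds and convolution}

\begin{theorem}\label{Lp}
For all $x\in\R^d$ and $1\leq p\leq\infty$, formula (\ref{tau}) defines a positivity preserving contraction of $L^p(\kappa)$. On $L^2(\kappa)$ it coincides with the generalized translation (\ref{translation}).
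\end{theorem}

\begin{proof}
Lemma \ref{haar} says that the Radon measures $\int\mu_{x,y}\,d\kappa(y)$ and $\kappa$ are equal. In particular, a $\kappa$-null set is $\mu_{x,y}$-null for almost every $y$, so that $\tau_x$ is well defined on classes of functions. Positivity and the case $p=\infty$ are clear. For $p<\infty$, Jensen's inequality gives $|\tau_xf|^p\leq\tau_x(|f|^p)$, and we integrate with respect to $\kappa$.

Let $g\in C_c(\R^d)$. By Theorem \ref{BKO}, $f=\cF_a^{-1}g$ is the continuous function $y\mapsto\int\overline{B_a(y,z)}\,g(z)\,d\kappa(z)$. The complex conjugate of (\ref{product}) yields
$$\tau_xf=\cF_a^{-1}\big(\overline{B_a(x,\cdot)}\,g\big).$$
Since $\tau_x$ is a contraction of $L^2(\kappa)$, this forces $|B_a|\leq1$, which recovers the bound of \cite{CDL}. The identity then extends to all $g\in L^2(\kappa)$ by density.
\end{proof}

Put $\check x=(-1)^mx$. By (\ref{kernel}), $\overline{B_a(\check x,z)}=B_a(x,z)$. For finite complex measures $\mu,\mu'$ and for functions $f,g$, set
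$$\mu*\mu'=\iint\mu_{x,y}\,d\mu(x)\,d\mu'(y),\qquad(f*g)(y)=\int f(x)\,\tau_{\check x}g(y)\,d\kappa(x).$$

\begin{corollary}\label{young}
\begin{itemize}
\item[1)] With the product $*$, the finite complex measures on $\R^d$ form a commutative Banach algebra with unit $\delta_0$. The product of two probability measures is a probability measure, and $\mu\mapsto\int B_a(x,z)\,d\mu(x)$ is multiplicative for every $z$.
\item[2)] If $1\leq p,q,r\leq\infty$ and $\frac1p+\frac1q=1+\frac1r$, then
$$\|f*g\|_{L^r(\kappa)}\leq\|f\|_{L^p(\kappa)}\,\|g\|_{L^q(\kappa)} .$$
Moreover $\cF_a(f*g)=\cF_af\cdot\cF_ag$ for $f\in L^1(\kappa)\cap L^2(\kappa)$ and $g\in L^2(\kappa)$.
\end{itemize}
\end{corollary}

\begin{proof}
1) The $\mu_{x,y}$ are probability measures, symmetric in $x$ and $y$. This gives commutativity, the norm inequality and the statement on probability measures. Multiplicativity follows from (\ref{product}) and $|B_a|\leq1$. Associativity then holds for compactly supported measures by Lemma \ref{unique}, and in general by density in total variation.

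2) The kernel $k(x,y)=\tau_{\check x}g(y)=\tau_yg(\check x)$ has $L^q(\kappa)$ norm at most $\|g\|_{L^q(\kappa)}$ in each variable, by Theorem \ref{Lp}. Young's inequality for integral operators gives the estimate. For the last assertion, $f*g=\int f(x)\,\tau_{\check x}g\,d\kappa(x)$ as an integral with values in $L^2(\kappa)$, and $\cF_a(\tau_{\check x}g)=B_a(x,\cdot)\,\cF_ag$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR}
G.~E. Andrews, R.~Askey, and R.~Roy.
\newblock {\em Special Functions}.
\newblock Cambridge University Press, Cambridge, 1999.

\bibitem{BD}
S.~Ben Sa\"{\i}d and L.~Deleaval.
\newblock Translation operator and maximal function for the $(k,1)$-generalized Fourier transform.
\newblock {\em J. Funct. Anal.}, 279:108706, 2020.

\bibitem{BKO}
S.~Ben Sa\"{\i}d, T.~Kobayashi, and B.~{\O}rsted.
\newblock Laguerre semigroup and Dunkl operators.
\newblock {\em Compos. Math.}, 148:1265--1336, 2012.

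\bibitem{BBO}
P.~Biane, P.~Bougerol, and N.~O'Connell.
\newblock Continuous crystal and Duistermaat--Heckman measure for Coxeter groups.
\newblock {\em Adv. Math.}, 221:1522--1583, 2009.

\bibitem{BNS}
M.~A. Boubatra, S.~Negzaoui, and M.~Sifi.
\newblock A new product formula involving Bessel functions.
\newblock {\em Integral Transforms Spec. Funct.}, 33:247--263, 2022.

\bibitem{CDL}
D.~Constales, H.~De Bie, and P.~Lian.
\newblock Explicit formulas for the Dunkl dihedral kernel and the $(\kappa,a)$-generalized Fourier kernel.
\newblock {\em J. Math. Anal. Appl.}, 460:900--926, 2018.

\bibitem{DB}
H.~De Bie.
\newblock The kernel of the radially deformed Fourier transform.
\newblock {\em Integral Transforms Spec. Funct.}, 24:1000--1008, 2013.

\bibitem{GIT}
D.~Gorbachev, V.~Ivanov, and S.~Tikhonov.
\newblock On the kernel of the $(\kappa,a)$-generalized Fourier transform.
\newblock {\em Forum Math. Sigma}, 11:e72, 2023.

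\bibitem{IZ}
T.~Ibukiyama and D.~Zagier.
\newblock Higher spherical polynomials.
\newblock Preprint, Max-Planck-Institut f\"ur Mathematik, 2014.

\bibitem{R}
M.~R\"osler.
\newblock A positive radial product formula for the Dunkl kernel.
\newblock {\em Trans. Amer. Math. Soc.}, 355:2413--2438, 2003.

\bibitem{TV}
V.~Tarasov and A.~Varchenko.
\newblock Difference equations compatible with trigonometric KZ differential equations.
\newblock {\em Internat. Math. Res. Notices}, (15):801--829, 2000.

\bibitem{W}
H.~Weyl.
\newblock {\em The Classical Groups}.
\newblock Princeton University Press, Princeton, 1939.

\end{thebibliography}
\end{document}
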